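\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{inttheo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\H{{\rm H}}
\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\kbar{{\bar k}}
\def\qbar{{\overline{\Q}}}
\def\RGamma{{\rm R}\Gamma}

\title{On quadratic twists and the spectral sequence of an abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
\noindent
Petrov and Skorobogatov proved that the Hochschild--Serre spectral sequence of a
principally polarised abelian surface over $\Q$ can have a non-zero differential.
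We obtain this theorem by comparing a Jacobian with its quadratic twist. The only
global input is that the local invariants of a Brauer class over $\Q$ add up to zero.
The argument covers both of the original examples, with finite and with $2$-adic
coefficients.
\end{abstract}

\section*{Introduction}

Let $A$ be an abelian variety over a field $k$ of characteristic zero, and let
$\Ga=\Gal(\kbar/k)$. The \'etale cohomology of $A$ is related to that of $A_\kbar$
by the Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
E_2^{p,q}=\H^p(k,\H^q(A_\kbar,\Z/2))\Rightarrow \H^{p+q}(A,\Z/2).
\end{equation}
This sequence is determined by the complex $\RGamma(A_\kbar,\Z/2)$, viewed in the derived
category $D(\Ga,\Z/2)$ of discrete $\Ga$-modules killed by $2$. Since $A$ has a
$k$-point, all differentials ending in the bottom row vanish. The first one that
remains is
$$\delta_A:=\delta_2^{0,2}\colon \H^2(A_\kbar,\Z/2)^\Ga\to \H^2(k,\H^1(A_\kbar,\Z/2)).$$
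The purpose of this note is to simplify the proof of the following result of Petrov and
Skorobogatov \cite[Theorem 1]{PS}.

\begin{inttheo}[Theorem \ref{main}]\label{intro main}
For some principally polarised abelian surface $A$ over $\Q$ one has $\delta_A\neq 0$.
For this surface, $\RGamma(A_\qbar,\Z/2)$ and $\bigoplus_{i}\H^i(A_\qbar,\Z/2)[-i]$ are
not isomorphic in $D(\Ga,\Z/2)$, and the differential $\delta_2^{0,2}$ with coefficients
$\Z_2(1)$ is non-zero as well.
\end{inttheo}

Our surface is the Jacobian of $y^2=-(x^2+1)(x^2+5)(x^2+7)$. In Theorem \ref{original}
we also treat the two curves of \cite[Theorem 3.5]{PS}, which is the explicit form of
the result given there.

The proof in \cite{PS}, the only one known to us, starts from a general formula for the
differential \cite[Theorem 2]{PS}. Together with work of Poonen and Rains \cite{PR}, this
reduces the problem to finding a curve of genus $2$ whose Albanese torsor is not
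divisible by $2$. The torsor lies in the Tate--Shafarevich group \cite{PSt}, and Creutz
\cite{Cre} uses Poitou--Tate duality to express its divisibility in terms of the
Cassels--Tate pairing. This pairing is then evaluated, either by Manin's theorem and a
Brauer--Manin computation \cite{CV}, or by the parity criterion of Poonen and Stoll
\cite{PSt}.

None of these steps is needed below, because we never compute the differential.
Let us outline what we do instead. Let $J$ be the Jacobian of $y^2=f(x)$, where $f$ is a
monic sextic. The mod $2$ class $e$ of the polarisation defines a central extension of
the Tate module of $J$ by $\Z/2$. As the theta divisor is defined over $k$, the Galois
action lifts to this extension. If the differential of a quadratic twist of $J$ kills
$e$, then the twisted action lifts too. The ratio of the two actions is a $1$-cocycle
whose values are quadratic forms on $J[2]$ (Proposition \ref{twist}). These forms
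correspond to sets of roots of $f$, taken up to complement, and the obstruction to lifting
the cocycle to actual sets is a class in $\Br(k)$ (Proposition \ref{brauer}). In our
example this class would be non-zero over $\R$ and zero over every $\Q_p$, which is
impossible.

Several ingredients are borrowed. Passing to group cohomology is also the first step of
\cite{PS}, and reading $\delta_2^{0,2}$ as an obstruction to lifting a group action is
classical. A similar lifting problem for theta groups is studied by Laga \cite{Lag}, and
theta groups of quadratic twists are compared by Morgan \cite{Mor}. The correspondence
between sets of roots and quadratic forms is the classical description of theta
characteristics \cite[Ch.~IIIa]{Mum}. The sources of the local computations are indicated
in Remark \ref{credit}.

\medskip

{\bf Notation.} Fields have characteristic zero. Cohomology is \'etale for schemes and
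continuous for profinite groups. For $a\in k^\times$ let $\chi_a\colon\Ga\to\Z/2$ be the
character of $k(\sqrt a)$, and put
$(a,b)=\chi_a\cup\chi_b\in\H^2(k,\Z/2)=\Br(k)[2]$.

We use the following facts about Hilbert symbols \cite[Ch.~III]{Ser}. Over $\R$ we have
$(-1,-1)\neq0$. Over $\Q_p$, with $p$ odd, the symbol of two units is zero, and for a unit
$u$ we have $(p,u)=0$ if and only if $u$ is a square modulo $p$. We use the reciprocity law
\cite[Ch.~VII, \S 10]{CF} in this form: {\em an element of $\Br(\Q)$ cannot be non-zero at
exactly one place}.

\section{Quadratic twists}

Let $A$ be an abelian variety over $k$ with $2$-adic Tate module $T$, and let
$V=T/2=A[2]$. Recall that $\H^*(A_\kbar,\Z/2)$ is the exterior algebra on $\Hom(V,\Z/2)$,
see \cite[\S 15]{Mil}. In particular, $\H^2(A_\kbar,\Z/2)$ is the group of alternating
forms on $V$, where $u\cup v$ corresponds to $u(x)v(y)-u(y)v(x)$.

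The inverse limit of the maps $[2^n]\colon A_\kbar\to A_\kbar$ is a pro-\'etale Galois
cover of $A_\kbar$ with group $T$, and of $A$ with group $T\rtimes\Ga$. Its mod $2$
cohomology vanishes in positive degrees, because $[2]^*$ is zero in these degrees. The
spectral sequences of these two covers therefore give isomorphisms
\begin{equation}\label{groups}
\H^i(A_\kbar,\Z/2)\cong\H^i(T,\Z/2),\qquad \H^i(A,\Z/2)\cong\H^i(T\rtimes\Ga,\Z/2),
\end{equation}
compatible with restriction.

Fix a non-zero class $e\in\H^2(A_\kbar,\Z/2)^\Ga$. By (\ref{groups}) it defines a central
extension of profinite groups
$$1\to\{1,z\}\to G\to T\to 1.$$
We regard functions on $V$ also as functions on $T$ and on $G$. Then
\begin{equation}\label{comm}
gh=hg\,z^{e(g,h)}\qquad\text{for } g,h\in G,
\end{equation}
since the extension defined by a cocycle $c$ has commutator $c(x,y)-c(y,x)$, and $u\cup v$
is represented by the cocycle $u(x)v(y)$.

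\begin{lem}\label{lift}
If $\delta_A(e)=0$, then the action of $\Ga$ on $T$ lifts to a continuous action on $G$ by
automorphisms fixing $z$.
\end{lem}
{\em Proof.} The differential $\delta_3^{0,2}$ ends in the bottom row of (\ref{HS}), so it
is zero. Hence $e$ is the restriction of a class $\xi\in\H^2(T\rtimes\Ga,\Z/2)$.
Subtracting the inflation of $\xi|_\Ga$, we may assume that $\xi|_\Ga=0$. The central
extension of $T\rtimes\Ga$ defined by $\xi$ then contains $G$ as a normal subgroup and
splits over $\Ga$. Let $\Ga$ act on $G$ by conjugation through a splitting. \hfill$\Box$

\medskip

Let $N$ be the finite $\Ga$-module of functions $q\colon V\to\Z/2$ such that
\begin{equation}\label{quad}
q(x+y)=q(x)+q(y)+\eps\, e(x,y)\qquad\text{for all } x,y\in V
\end{equation}
for some $\eps\in\Z/2$. As $e\neq0$, the element $\eps=\eps(q)$ is determined by $q$.

For $d\in k^\times$ let $A^d$ be the quadratic twist of $A$ by $\chi_d$. We identify
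$A^d_\kbar$ with $A_\kbar$. Thus $T$, $e$ and $G$ are the same for both varieties, but for
$A^d$ an element $\si\in\Ga$ acts on $T$ as $(-1)^{\chi_d(\si)}\si$. The action on $V$ does
not change.

\begin{prop}\label{twist}
If $\delta_A(e)=0$ and $\delta_{A^d}(e)=0$, then there is a continuous $1$-cocycle
$\eta\colon\Ga\to N$ such that $\eps(\eta_\si)=\chi_d(\si)$ for all $\si\in\Ga$.
\end{prop}
{\em Proof.} Let $\Phi$ be the group of automorphisms of $G$ that fix $z$ and induce
$\pm1$ on $T$. If $\varphi\in\Phi$ induces $(-1)^\eps$, then
\begin{equation}\label{phi}
\varphi(g)=g^{(-1)^\eps}z^{q(g)}
\end{equation}
for a unique function $q=q_\varphi\colon T\to\Z/2$. By (\ref{comm}) we have
$(gh)^{-1}=g^{-1}h^{-1}z^{e(g,h)}$, so the identity $\varphi(gh)=\varphi(g)\varphi(h)$ says
that (\ref{quad}) holds on $T$. This gives $q(2y)=0$ and $q(x+2y)=q(x)$. Hence
$q_\varphi\in N$ and $\eps(q_\varphi)=\eps$. Formula (\ref{phi}) also shows that
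$q_{\varphi\varphi'}=q_\varphi+q_{\varphi'}$.

Let $\si\mapsto a_\si$ and $\si\mapsto a'_\si$ be the actions on $G$ given by Lemma
\ref{lift} for $A$ and for $A^d$. By (\ref{phi}), conjugating $\varphi$ by $a_\si$ replaces
$q_\varphi$ by $\si q_\varphi=q_\varphi\circ\si^{-1}$. The automorphisms
$\varphi_\si=a'_\si a_\si^{-1}$ induce $(-1)^{\chi_d(\si)}$ on $T$ and satisfy
$$\varphi_{\si\tau}=\varphi_\si\cdot a_\si\varphi_\tau a_\si^{-1}.$$
So $\eta_\si=q_{\varphi_\si}$ is a cocycle with $\eps(\eta_\si)=\chi_d(\si)$. It is
continuous because both actions are continuous and $V$ is finite. \hfill$\Box$

\section{Curves of genus 2}

Let $f\in k[x]$ be a monic separable polynomial of degree $6$ with set of roots
$W\subset\kbar$. Let $J$ be the Jacobian of the smooth projective curve $C$ given by
$y^2=f(x)$. The hyperelliptic involution acts on $J$ as $-1$, so $J^d$ is the Jacobian of
$y^2=df(x)$. From now on $e\in\H^2(J_\kbar,\Z/2)^\Ga$ is the mod $2$ first Chern class of
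the canonical principal polarisation. As an alternating form, it is the Weil pairing on
$V=J[2]$, see, e.g., \cite[Lemma 2.6]{OSZ}.

The subsets of $W$ form a $\Ga$-module $P$ under symmetric difference, written as
addition. We use the standard description of $2$-torsion \cite[Ch.~IIIa]{Mum},
\cite[\S\S 6--7]{PSch}:
$$V=\{X\in P: |X|\text{ is even}\}/\{\emptyset,W\},\qquad e(X,Y)=|X\cap Y|\bmod 2.$$

\begin{lem}\label{subsets}
There is an isomorphism of $\Ga$-modules $P/\{\emptyset,W\}\cong N$ under which $\eps$
becomes cardinality modulo $2$.
\end{lem}
{\em Proof.} For $U,X\in P$ with $|X|$ even, put
$$q_U(X)=|U|\cdot\frac{|X|}{2}+|U\cap X|\ \bmod 2.$$
From $|X+Y|=|X|+|Y|-2|X\cap Y|$ we get
$$q_U(X+Y)=q_U(X)+q_U(Y)+|U|\cdot|X\cap Y|.$$
Since $q_U(W)=4|U|=0$, the function $q_U$ descends to $V$. It lies in $N$, and
$\eps(q_U)=|U|$. The map $U\mapsto q_U$ is additive and $\Ga$-equivariant. If $q_U=0$, then
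$|U|$ is even, so $U$ meets every two-element set in an even number of points. This means
that $U\in\{\emptyset,W\}$, and conversely $q_W=0$. The image thus has $32$ elements, while
$|N|\leq 2\,|\Hom(V,\Z/2)|=32$. \hfill$\Box$

\medskip

Part (iii) of the next statement is not needed for Theorem \ref{intro main}.

\begin{prop}\label{brauer}
Suppose that $\delta_{J^d}(e)=0$. Then there is a class $B\in\Br(k)[2]$ with the following
properties, where $K$ is any field extension of $k$ and $\Ga_K$ is its absolute Galois
group.

{\rm (i)} If $\Ga_K$ preserves a subset of $W$ of odd cardinality, then $B_K=0$.

{\rm (ii)} If $\Ga_K$ preserves a partition of $W$ into two triples, and permutes them
through the character $\chi_a$, where $a\in K^\times$, then $B_K=(a,d)$.

{\rm (iii)} If $f=\prod_{i=1}^3(x^2-a_i)$ with $a_i\in k^\times$, then there are
$n_i\in k^\times$ such that $B=(a_i,n_i)$ for $i=1,2,3$ and
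$n_1n_2n_3\in d\,k^{\times2}$.
\end{prop}
{\em Proof.} As $f$ is monic, $C$ has a $k$-point at infinity. This point embeds $C$ into
$J$ as a theta divisor defined over $k$, whose class in $\H^2(J,\Z/2)$ lifts $e$. Therefore
$\delta_J(e)=0$, and Proposition \ref{twist} provides a cocycle $\eta$. By Lemma
\ref{subsets} we can lift $\eta$ to a locally constant map $\si\mapsto U_\si\in P$. Then
$|U_\si|\equiv\chi_d(\si)\bmod 2$, and
\begin{equation}\label{b}
U_\si+\si U_\tau+U_{\si\tau}=b(\si,\tau)\,W
\end{equation}
for a $2$-cocycle $b$ with values in $\Z/2$. Let $B$ be the class of $b$.

Let $S\subset W$ have odd cardinality, and put $u(\si)=|U_\si\cap S|\bmod 2$. Counting the
points of $S$ on both sides of (\ref{b}) gives
\begin{equation}\label{count}
b(\si,\tau)=u(\si)+|U_\tau\cap\si^{-1}S|+u(\si\tau).
\end{equation}
If $\Ga_K$ preserves $S$, then on $\Ga_K$ the right-hand side is the coboundary of $u$.
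This proves (i).

Suppose next that $S'$ is an odd subset disjoint from $S$, and that $\Ga_K$ permutes $S$
and $S'$ through $\chi_a$. Put $\nu(\si)=|U_\si\cap(S\cup S')|\bmod 2$. Counting the points
of the even, $\Ga_K$-stable set $S\cup S'$ in (\ref{b}) shows that $\nu$ is a character of
$\Ga_K$. For $\si,\tau\in\Ga_K$ the middle term of (\ref{count}) equals
$u(\tau)+\chi_a(\si)\nu(\tau)$, hence
$$B_K=\chi_a\cup\nu.$$
In (ii) we have $S\cup S'=W$, so $\nu=\chi_d$. In (iii) we take $K=k$,
$S=\{\sqrt{a_i}\}$ and $S'=\{-\sqrt{a_i}\}$. This gives three characters $\nu=\chi_{n_i}$
whose sum is $\chi_d$. \hfill$\Box$

\section{Non-zero differentials over $\Q$}

\begin{lem}\label{real}
Let $f\in\Q[x]$ be a monic separable sextic without real roots. Assume that $f$ has a root
in $\Q_p$ for $p=2$ and for every prime $p$ ramified in its splitting field. Then the
Jacobian $A$ of $y^2=-f(x)$ satisfies $\delta_A(e)\neq0$.
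\end{lem}
{\em Proof.} Otherwise Proposition \ref{brauer}, with $d=-1$, gives a class $B\in\Br(\Q)$.
Complex conjugation exchanges the three roots in the upper half-plane with the three in
the lower half-plane. By (ii) we have $B_\R=(-1,-1)\neq0$.

Let $p$ be a prime. If $\Ga_{\Q_p}$ has an orbit of odd length on $W$, then $B_{\Q_p}=0$ by
(i). If not, then by assumption $p$ is odd and unramified, and all cycles of Frobenius on
$W$ have even length. Colouring the points of each cycle alternately, we split $W$ into two
triples exchanged by Frobenius. Now (ii) gives $B_{\Q_p}=(a,-1)$, where $\Q_p(\sqrt a)$ is
unramified. We can take $a$ to be a unit, so again $B_{\Q_p}=0$.

Thus $B$ is non-zero at exactly one place, contrary to reciprocity. \hfill$\Box$

\begin{theo}\label{main}
The Jacobian $A$ of the curve
$$y^2=-(x^2+1)(x^2+5)(x^2+7)$$
has all the properties stated in Theorem \ref{intro main}.
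\end{theo}
{\em Proof.} Only $2$, $5$ and $7$ ramify in $\Q(\sqrt{-1},\sqrt{-5},\sqrt{-7})$. The
congruences
$$-7\equiv1\bmod 8,\qquad -1\equiv2^2\bmod 5,\qquad -5\equiv3^2\bmod 7$$
show that the sextic has a root in each of $\Q_2$, $\Q_5$ and $\Q_7$. Hence
$\delta_A(e)\neq0$ by Lemma \ref{real}.

The other two properties follow formally. The sequence (\ref{HS}) is the hypercohomology
spectral sequence of $\RGamma(A_\qbar,\Z/2)$, so it would degenerate at the second page if
this complex were isomorphic to the sum of its shifted cohomology groups. Finally, $e$ is
the reduction of the first Chern class $c\in\H^2(A_\qbar,\Z_2(1))^\Ga$ of the polarisation.
By functoriality in the coefficients, $\delta_2^{0,2}(c)$ reduces to $\delta_A(e)$, so it
is not zero. \hfill$\Box$

\medskip

This completes the proof of Theorem \ref{intro main}. We now recover the examples of
\cite[Theorem 3.5]{PS}.

\begin{theo}\label{original}
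The same conclusions hold for the Jacobians of the curves

{\rm (a)} $y^2=3(x^2+1)(x^2+17)(x^2-17)$;

{\rm (b)} $y^2=-(x^6+x+6)$.
\end{theo}
{\em Proof.} As above, it is enough to show that $\delta_A(e)\neq0$.

(a) Assume the contrary, and apply Proposition \ref{brauer} with $d=3$ and
$(a_1,a_2,a_3)=(-1,-17,17)$. In every completion of $\Q$ one of the $a_i$ is a square.
Indeed, $17$ is a square in $\R$ and in $\Q_2$, and $-1$ is a square in $\Q_{17}$. At any
other prime the $a_i$ are three units whose product is a square. So (i) and (iii) give
$n_1,n_2,n_3\in\Q^\times$ with $n_1n_2n_3\in3\,\Q^{\times2}$ such that
$$(-1,n_1)=(-17,n_2)=(17,n_3)=0$$
in every completion.

Consider $(17,n_1)\in\Br(\Q)$. It vanishes at the places where $17$ is a square. At the
places where $-17$ is a square it equals $(-1,n_1)=0$. At the places where $-1$ is a square,
that is, at the primes $p\equiv1\bmod4$, we have $(17,n_2)=(17,n_3)=0$, and so
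$(17,n_1)=(17,3)$. This is zero if $p\neq17$, and non-zero if $p=17$ because $3$ is not a
square modulo $17$. We again contradict reciprocity.

(b) The polynomial $x^6+x+6$ is positive on $\R$. Modulo $2$ it has the simple root $0$,
so it has a root in $\Q_2$. Its discriminant is $5^5-6^{11}=-362793931$. As in \cite{PS},
we take from \cite[Example 3.12]{PR} the numerical fact that it has a root in $\Q_p$ for
every prime $p$ dividing the discriminant. Thus Lemma \ref{real} applies. \hfill$\Box$

\begin{rem}
The $2$-adic assertion of \cite[Theorem 3.5]{PS} is to be read with coefficients
$\Z_2(1)$, as at the beginning of \cite[\S 3]{PS}. Without the Tate twist the source
$\H^2(A_\qbar,\Z_2)^\Ga$ of the differential is zero for reasons of weight.
\end{rem}

\begin{rem}\label{credit}
The hypotheses of Proposition \ref{brauer} (i) and (ii) are the two cases in which $C$ has
a Galois-invariant theta characteristic over $K$, cf.~\cite[Lemma 11.2]{PSch}. It is known
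that such a theta characteristic exists when the Galois action is cyclic
\cite[Proposition 3.6]{PR}. The hypotheses of Lemma \ref{real} are modelled on the
treatment of curve (b) in \cite{PS}, with the local invariants of $B$ replacing the count
of deficient places from \cite{PSt}. The computation for curve (a) shows that $3$ is not a
product of norms from $\Q(\sqrt{-1})$, $\Q(\sqrt{-17})$ and $\Q(\sqrt{17})$. This fact also
underlies Creutz's construction \cite[\S 4]{Cre}, and its proof by Hilbert symbols follows
the classical argument for biquadratic fields \cite[Exercise 5]{CF}.
\end{rem}

\end{document}
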